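\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\mr}{\mathrm}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\fdeg}{\mathrm{fdeg}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\matje}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

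\begin{document}

\title{On formal degrees of non-tempered unipotent representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field. The formal degree
extends, as an Euler characteristic, from square-integrable $G$-representations to all
representations of finite length. For unipotent representations we show that the
Hiraga--Ichino--Ikeda formula holds for all Arthur parameters, once L-packets are replaced by
Vogan's microlocal packets.

For an arbitrary unramified L-parameter the formula holds after multiplication by a positive
integer, the multiplicity of a component of a commuting scheme. An example for $F_4$ shows that
this integer cannot be omitted. We obtain the same extension for Plancherel densities, and we
determine the tempered part of the packet of an Arthur parameter.
\end{abstract}

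\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a non-archimedean local field and let $G = \mc G (K)$ be the group of rational points
of a connected reductive $K$-group. For square-integrable $G$-representations, the formal degree
plays the role that the dimension plays for compact groups. Hiraga, Ichino and Ikeda \cite{HII}
predicted how to read it off from the enhanced L-parameter $(\phi,\rho)$ of such a representation:
\begin{equation}\label{eq:HII}
\fdeg (\pi) = \dim (\rho) \, |S_\phi^\sharp|^{-1} \, |\gamma (0,\Ad_{G^\vee} \circ \phi,\psi_K)| .
\end{equation}
Here $\psi_K$ is an additive character of $K$. If $A_G$ is the maximal split central torus of $G$
and $\hat G \subset G^\vee$ is the dual group of $G/A_G$, then
$S_\phi^\sharp = \pi_0 (Z_{\hat G}(\phi))$ and $\Ad_{G^\vee}$ is the action of ${}^L G$ on
$\mr{Lie}(\hat G)$. A companion conjecture in \cite{HII} describes Plancherel densities.

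For the unipotent representations of Lusztig \cite{Lus1}, both conjectures are theorems. After
earlier work in \cite{Ree,Opd,FOS1}, Feng, Opdam and Solleveld \cite{FOS2} proved them for groups
that split over an unramified extension, and Solleveld \cite{Sol2} removed that condition. The
formula \eqref{eq:HII} is also known for classical groups \cite{ILM,BP1,BP2}, for regular and
non-singular supercuspidal representations \cite{Sch,Oha} and for principal series of quasi-split
groups \cite{Ric}. Recent work on $G_2$, on depth zero and on covering groups can be found in
\cite{Tak,Fuj,LeZh}.\\

All these results concern tempered representations, but both sides of \eqref{eq:HII} make sense
for every irreducible representation. Following Vign\'eras \cite{Vig} and Schneider--Stuhler
\cite{ScSt}, one defines $\fdeg (\pi)$ as the value at 1 of an Euler--Poincar\'e function of $\pi$.
In characteristic zero this is, up to a factor independent of $\pi$, the coefficient of the zero
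orbit in the local character expansion of $\pi$. The purpose of this paper is to remove the
hypotheses of square-integrability and temperedness from the main theorem of \cite{FOS2}.

Taken literally, \eqref{eq:HII} is false outside the tempered spectrum, even up to sign. For
instance, $G_2 (K)$ has a generic Iwahori-spherical square-integrable representation with component
group $S_3$. Its Aubert dual has the same formal degree and the same $\gamma$-factor, but it is
spherical and its component group is trivial. The remedy is to use Vogan's microlocal packets
\cite{Vog,CFMMX}, also called ABV-packets.

We sketch their definition, the details are in Section \ref{sec:par}. The L-parameters $\phi$ with
a given infinitesimal parameter $\lambda$ correspond to the orbits $C_\phi$ of a reductive group
$H$ on a vector space $V \subset \mr{Lie}(G^\vee)$. An irreducible representation $\pi$ with this
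infinitesimal parameter determines a simple perverse sheaf $\mc P_\pi$ on $V$, whose support has
some codimension $c(\pi)$. The conormal bundles of the orbits make up the commuting scheme
\[
\Lambda = \{ (x,\xi) \in V \times V^* : [x,\xi] = 0 \} ,
\]
which need not be reduced. Let $e(\phi) \geq 1$ be the multiplicity of $\Lambda$ along the conormal
bundle of $C_\phi$. A \emph{microlocal parameter} over $\phi$ is a triple $\nu = (\lambda,x,\xi)$,
where $(x,\xi)$ is a regular point of that conormal bundle. Like an L-parameter, it has component
groups $\mc A_\nu$ and $S_\nu^\sharp$. For $\rho \in \Irr (\mc A_\nu)$, let $m_\nu (\pi,\rho)$ be
the multiplicity of $\rho$ in the microlocal stalk of $\mc P_\pi$ at $(x,\xi)$.

Every Arthur parameter $\psi$ gives a microlocal parameter, with the same component groups. In
that case the numbers $m_\psi (\pi,\rho)$ are Vogan's definition of the Arthur packet of $\psi$.
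For the comparison with Arthur's packets for classical groups we refer to \cite{CFMMX,CHL}.

\begin{thmintro}\label{thm:A}
Let $\mc G$ be any connected reductive $K$-group. Let $\phi$ be any unramified L-parameter, let
$\nu$ be a microlocal parameter over $\phi$ and let $\rho \in \Irr (\mc A_\nu)$ be $G$-relevant.
\enuma{
\item Every irreducible unipotent $G$-representation $\pi$ satisfies
$(-1)^{c(\pi)} \fdeg (\pi) \geq 0$, and
\[
\sum\nolimits_\pi m_\nu (\pi,\rho) \, |\fdeg (\pi)| \; = \; e(\phi) \,
\frac{\dim (\rho)}{|S_\nu^\sharp|} \, |\gamma (0,\Ad_{G^\vee} \circ \phi,\psi_K)| .
\]
\item $e(\phi) = 1$ if and only if $H$ has a dense orbit in the conormal bundle of $C_\phi$.
This holds whenever $\nu$ comes from an Arthur parameter.
\item For $F_4 (K)$ there is an unramified $\phi$ with $e(\phi) = 2$ and nonzero $\gamma$-factor.
\item The analogue of part (a) holds for Plancherel densities, see Theorem \ref{thm:Pl}.
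}
\end{thmintro}

When $\phi$ is discrete, the sum has a single term and $e(\phi) = 1$. Then parts (a) and (d) are
the two parts of the main theorem of \cite{FOS2}. That case is an input for our proof, and we do
not obtain new instances of \eqref{eq:HII} for square-integrable representations.

For Arthur parameters we prove more than an identity of formal degrees. Expand a virtual
representation $\eta$ in the basis of standard representations, and let $\eta^\temp$ be the sum of
the essentially tempered terms. The other terms are properly induced, so $\eta$ and $\eta^\temp$
have the same character on the regular elliptic set.

\begin{thmintro}\label{thm:B}
Let $\psi : \mb W_K \times SL_2 (\C) \times SL_2 (\C) \to {}^L G$ be an unramified Arthur parameter,
and let $\psi^\Delta$ be the L-parameter obtained by restriction to the diagonal $SL_2 (\C)$. There
is an explicit character $\epsilon_\psi : \mc A_\psi \to \{\pm 1\}$ such that, for all $G$-relevant
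$\rho \in \Irr (\mc A_\psi)$:
\[
\Big( \sum_\pi (-1)^{c(\pi)} m_\psi (\pi,\rho) \, \pi \Big)^\temp =
\sum_{\tau \in \Irr (\mc A_{\psi^\Delta})} [\tau |_{\mc A_\psi} : \rho \otimes \epsilon_\psi] \,
\pi (\psi^\Delta,\tau) .
\]
\end{thmintro}

Here $\psi^\Delta$ need not be discrete, so Theorem \ref{thm:B} also has content when the
$\gamma$-factor vanishes. Our arguments apply to ramified parameters as well, provided that
\eqref{eq:HII} and the $p$-adic Kazhdan--Lusztig conjecture are known for them
(\S \ref{par:ram}).

Identities like Theorem \ref{thm:B} have appeared in other settings. For real groups, Adams and
Johnson \cite{AdJo} expanded their packets in standard representations. For classical $p$-adic
groups and discrete $\psi^\Delta$, M{\oe}glin \cite{Moe} constructed Arthur's packet from the
L-packet of $\psi^\Delta$ by formulas in the Grothendieck group. The use of the diagonal restriction
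comes from her work. We know of no earlier version of Theorem \ref{thm:A}.a for parameters that are
not of Arthur type.\\

The proof has three steps. By the Kazhdan--Lusztig conjecture, which for unipotent representations
is due to Lusztig \cite{Lus2} and Solleveld \cite{Sol3}, $|\fdeg (\pi)|$ is proportional to the
multiplicity of $\mc P_\pi$ in one perverse sheaf (\S \ref{par:irr}). That sheaf is the extension by
zero of the local system on the open orbit in $V$ given by the regular representation.

Next we show that its characteristic cycle is a multiple of the cycle of the scheme $\Lambda$
(\S \ref{par:CC}). We use Ginzburg's limit formula \cite{Gin}, together with the observation that
$\Lambda$ is a complete intersection when the $\gamma$-factor is nonzero. The geometry in this step
is close to the theory of good Lagrangians in prehomogeneous vector spaces \cite{SKKO} and to
results on free divisors \cite{CaNa}.

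Finally, a fixed point argument like that of \cite[Chapter 25]{ABV} shows that the microlocal stalks
of this sheaf are multiples of the regular representation of $\mc A_\nu$ (\S \ref{par:act}). That
explains the factor $\dim (\rho) / |S_\nu^\sharp|$. The example for $F_4$ is worked out in the
appendix.

\section{Background on formal degrees}

All $G$-representations are smooth and complex. We fix $\psi_K$ and we normalize the Haar measure
on $G / A_G$ as in \cite{HII}. Let $R(G)$ be the Grothendieck group of $G$-representations of
finite length.

A standard representation is a normalized parabolically induced representation
$I_P^G (\sigma \otimes \chi)$, with $\sigma$ irreducible tempered and $\chi$ a positive unramified
character which is strictly dominant for $P$. For $P = G$ these are the irreducible essentially
tempered representations. Each $\pi \in \Irr (G)$ is the Langlands quotient of a unique standard
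representation $\pi_\st$, and the $\pi_\st$ form a basis of $R(G)$. For $\eta \in R(G)$ we obtain
$\eta^\temp$ by expanding $\eta$ in this basis and keeping the terms with $P = G$. All constituents
of a standard representation have the same cuspidal support. Hence the representations that occur
in $\pi^\temp$ have the same cuspidal support as $\pi$.

For a facet $\mf f$ of the reduced building of $G$, let $G_{\mf f}$ be its stabilizer and let
$U_{\mf f}^{(n)} \subset G_{\mf f}$ be the open pro-$p$ subgroups from \cite{ScSt}. Suppose that
$\pi$ has finite length and that $A_G$ acts on it by a character $\omega$. For large $n$ the spaces
$\pi^{U_{\mf f}^{(n)}}$ provide a finite projective resolution of $\pi$, in the category of
representations on which $A_G$ acts by $\omega$. In \cite[\S III.4]{ScSt} this is used to construct
a function $f_\pi$, compactly supported modulo $A_G$, such that
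\begin{equation}\label{eq:EP}
\tr \pi' (f_\pi) = \EP (\pi,\pi') := \sum\nolimits_i (-1)^i \dim \mr{Ext}^i (\pi,\pi')
\end{equation}
for all $\pi'$ of finite length in that category. We define
\begin{equation}\label{eq:fdeg}
\fdeg (\pi) := f_\pi (1) = \sum\nolimits_{\mf f} (-1)^{\dim \mf f} \,
\frac{\dim \pi^{U_{\mf f}^{(n)}}}{\mr{vol}(G_{\mf f} / A_G)} ,
\end{equation}
where $\mf f$ runs over representatives of the $G$-orbits of facets. The next result is well-known.

\begin{lem}\label{lem:fdeg}
The number \eqref{eq:fdeg} is independent of $n$ and invariant under unramified twists of $\pi$.
It defines a homomorphism $R(G) \to \R$, which agrees with the usual formal degree on
representations that are square-integrable modulo centre. It vanishes on every standard
representation that is not essentially square-integrable.
\end{lem}
\begin{proof}
Additivity and invariance under twists are visible in \eqref{eq:fdeg}, so we may assume that
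$\omega$ is unitary. Consider a family $I_P^G (\sigma \otimes \chi)$ with $P \neq G$, where $\chi$
runs through the identity component of the group of unramified characters trivial on $A_G$. Its
restrictions to the groups $G_{\mf f}$ do not depend on $\chi$. Therefore its Euler--Poincar\'e
pairing with a fixed representation, in either order, does not depend on $\chi$. For generic $\chi$
the cuspidal supports differ, so this pairing is zero.

By \eqref{eq:EP}, the Plancherel formula for $f_\pi$ thus reduces to
$f_\pi (1) = \sum_\delta \EP (\pi,\delta) d(\delta)$. Here $\delta$ is square-integrable modulo
centre and $d(\delta)$ is its usual formal degree. The sum does not involve $n$, and it vanishes
when $\pi$ is properly induced. When $\pi$ is irreducible and tempered, $\EP (\pi,\delta)$ is 1 for
$\pi \cong \delta$ and 0 otherwise \cite{Mey,OpSo}.
\end{proof}

Suppose for a moment that $K$ has characteristic zero. The regular elliptic orbital integrals of
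$f_\pi$ are character values of $\pi$ \cite[\S III.4]{ScSt}. With Rogawski's computation of the
constant Shalika germ \cite{Rog}, it follows that the coefficient of the zero orbit in the local
character expansion of $\pi$ is
\begin{equation}\label{eq:c0}
c_0 (\pi) = (-1)^r \, \fdeg (\pi) / \fdeg (\mr{St}) .
\end{equation}
Here $r$ is the semisimple $K$-rank of $\mc G$ and St is the Steinberg representation.

\section{Langlands parameters and microlocal packets}
\label{sec:par}

\subsection{Varieties of L-parameters} \

Let $\mf s$ be the derived Lie algebra of $\mr{Lie}(G^\vee)$, with Killing form
$\langle \, , \rangle$. Let $G^\vee_\Sc$ be the simply connected cover of the adjoint group
$G^\vee_\ad$ and let $Z_\Sc$ be its centre. The group $Z^\sharp = Z(\hat G)^{\mb W_K}$ is finite.

To an L-parameter $\phi : \mb W_K \times SL_2 (\C) \to {}^L G$, on which we impose no relevance
condition, we attach an infinitesimal parameter and a nilpotent element:
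\[
\lambda_\phi (w) = \phi (w,d_w) \text{ with } d_w = \matje{\|w\|^{1/2}}{0}{0}{\|w\|^{-1/2}},
\qquad x_\phi = \mr d \phi \matje{0}{1}{0}{0} .
\]
We call $\phi$ (and $\lambda_\phi$) unramified if $\phi (w) = (1,w)$ on the inertia group. We call
$\phi$ discrete if $Z_{\hat G}(\phi)$ is finite. It is essentially bounded if some twist of it by an
unramified character of $G$ is bounded, or equivalently if the image of $\phi (\mb W_K)$ in
$\mr{Aut}(\mf s)$ is relatively compact. Discrete parameters are essentially bounded
\cite[\S 3.2]{GrRe}.

Fix an infinitesimal parameter $\lambda$. Let $V$, $\mf h$ and $V^*$ be the subspaces of $\mf s$ on
which every $\Ad (\lambda (w))$ acts by $\|w\|$, by 1 and by $\|w\|^{-1}$, respectively. The Killing
form is nondegenerate on $\mf h$ and identifies $V^*$ with the dual of $V$. We put $d = \dim V$.
Let $H \subset G^\vee_\Sc$ be the preimage of the image of $Z_{G^\vee}(\lambda)$ in $G^\vee_\ad$.
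It is reductive, with Lie algebra $\mf h$.

The following facts are standard, see \cite[\S 4]{Vog} and \cite{CFMMX}. The group $H$ has finitely
many orbits in $V$, so there is a unique open orbit $V^\circ$. The map
$\phi \mapsto C_\phi = H \cdot x_\phi$ is a bijection from the conjugacy classes of L-parameters
with infinitesimal parameter $\lambda$ to the set of orbits. An enhancement of $\phi$, in the sense
of \cite{FOS2}, is an irreducible representation $\tau$ of $\mc A_\phi = \pi_0 (H_{x_\phi})$. It
corresponds to an $H$-equivariant local system $\mc L_\tau$ on $C_\phi$. We normalize
$\IC (\phi,\tau)$ so that its restriction to $C_\phi$ is $\mc L_\tau$, in degree 0.

As in \cite[\S 2]{FOS2}, we fix a character $\zeta$ of $Z_\Sc$ that represents the inner twist
$\mc G$. A representation of a component group is $G$-relevant if $Z_\Sc$ acts on it by $\zeta$.
For a Levi subgroup $M$, let $X_{\mr{unr}}(M)$ be the group of unitary unramified characters and let
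$\Ad_{G^\vee,M^\vee}$ be the direct sum of $\Ad_{M^\vee}$ and $\mr{Lie}(G^\vee) / \mr{Lie}(M^\vee)$.

The next theorem collects what we need about unipotent representations. The bijection and part (a)
are from \cite{Sol1,Sol2}. Part (b) is \cite[Theorem E]{Sol3}, see also \cite{Sol4} for the
comparison of geometric and analytic standard modules. Parts (c) and (d) are
\cite[Theorem 2]{FOS2}, extended to ramified groups in \cite{Sol2}.

\begin{thm}\label{thm:known}
There is a bijection $(\phi,\tau) \mapsto \pi (\phi,\tau)$ from the conjugacy classes of
$G$-relevant enhanced unramified L-parameters to the irreducible unipotent $G$-representations.
It commutes with unramified twists and has the following properties.
\enuma{
\item $\pi (\phi,\tau)$ is essentially tempered (resp. essentially square-integrable) precisely when
$\phi$ is essentially bounded (resp. discrete).
\item All constituents of $\pi (\phi,\tau)_\st$ have infinitesimal parameter $\lambda_\phi$. For
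$\lambda_{\phi'} = \lambda_\phi$:
\[
[\pi (\phi,\tau)_\st : \pi (\phi',\tau')] =
\sum\nolimits_k \big[ \mc H^k \IC (\phi',\tau') |_{C_\phi} : \mc L_\tau \big] .
\]
\item Formula \eqref{eq:HII} holds whenever $\phi$ is discrete.
\item Let $P$ be a parabolic subgroup with Levi factor $M$, and let $\delta = \pi (\phi,\tau)$ be a
unipotent $M$-representation which is square-integrable modulo centre. With respect to the usual
measure on $X_{\mr{unr}}(M) \delta$, the Plancherel density at $I_P^G (\delta)$ is
\[
c_M \dim (\tau) \, |S_\phi^\sharp|^{-1} \, |\gamma (0,\Ad_{G^\vee,M^\vee} \circ \phi,\psi_K)| .
\]
}
\end{thm}

The constant $c_M > 0$ does not depend on $\delta$. For the groups and the normalizations of
\cite{FOS2} it equals 1. For $\pi = \pi (\phi,\tau)$ we write
\[
\mc P_\pi = \IC (\phi,\tau) [\dim C_\phi] \quad \text{and} \quad c(\pi) = d - \dim C_\phi .
\]

\begin{lem}\label{lem:gamma}
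\enuma{
\item Let $\phi_0$ be essentially bounded, with infinitesimal parameter $\lambda$. Put
$\Gamma = \Ad (\phi_0 (\mb W_K)) \subset \mr{Aut}(\mf s)$ and $h = \mr d \phi_0 \matje{1}{0}{0}{-1}$.
Then $V, \mf h, V^*$ are the eigenspaces of $\ad (h)$ in $\mf s^\Gamma$ for the eigenvalues
$2,0,-2$, and $C_{\phi_0} = V^\circ$.
\item The number $\gamma_\lambda := |\gamma (0,\Ad_{G^\vee} \circ \phi,\psi_K)|$ is finite and
depends only on $\lambda = \lambda_\phi$. The following are equivalent: $\gamma_\lambda \neq 0$;
$\dim \mf h = d$; $\lambda$ is the infinitesimal parameter of a discrete L-parameter.
}
\end{lem}
\begin{proof}
(a) On the $m$-eigenspace of $\ad (h)$, the operator $\Ad (\lambda (w))$ is $\|w\|^{m/2}$ times
$\Ad (\phi_0 (w))$, and the eigenvalues of the latter have absolute value 1. That gives the first
claim. By $\mf{sl}_2$-theory $[\mf h, x_{\phi_0}] = V$, so $C_{\phi_0}$ is open.\\
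(b) The $\gamma$-factor of a Weil--Deligne representation does not change if we replace the
nilpotent operator by 0. This follows from the definitions \cite[\S 4.1.6]{Tat}, compare
\cite[Proposition A.1]{FOS2}. The representation $\Ad_{G^\vee} \circ \lambda$ is self-dual, and its
L-function has poles of order $\dim \mf h$ at $s = 0$ and of order $d$ at $s = 1$. Hence its
$\gamma$-factor vanishes at $s = 0$ to order $\dim \mf h - d$. This is the dimension of the
stabilizer of a point of $V^\circ$, so it is nonnegative.

If that stabilizer is finite, the L-parameter of $V^\circ$ is discrete. Conversely, let $\phi_0$ be
discrete. By (a) we have $x_{\phi_0} \in V^\circ$, and the centralizer of $x_{\phi_0}$ in $\mf h$ is
the centralizer of $\phi_0$ in $\mf s$, which is zero.
\end{proof}

We say that $\lambda$ is \emph{discrete} if it satisfies the conditions in Lemma \ref{lem:gamma}.b.

\subsection{Microlocal parameters} \
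\label{par:mic}

For $(x,\xi) \in T^* V = V \times V^*$ and $y \in \mf h$ we have
\begin{equation}\label{eq:moment}
\langle \xi, [y,x] \rangle = \langle [x,\xi], y \rangle .
\end{equation}
Let $\Lambda \subset V \times V^*$ be the scheme-theoretic fibre over 0 of the bracket
$V \times V^* \to \mf h$. By \eqref{eq:moment} its underlying set is the union of the conormal
bundles $\Lambda_C$ of the orbits $C$, so it has pure dimension $d$. The group $H$ permutes the
irreducible components of $\Lambda_C$ transitively. We define $e(C)$ as the length of the local ring
of $\Lambda$ at the generic point of any of these components, and we put $e(\phi) = e(C_\phi)$.

\begin{lem}\label{lem:dense}
$e(C) = 1$ if and only if $H$ has a dense orbit in $\Lambda_C$.
\end{lem}
\begin{proof}
The differential of the bracket at $(x,\xi)$ has image $[V,\xi] + [x,V^*]$. By \eqref{eq:moment} its
orthogonal complement in $\mf h$ is the Lie algebra of the stabilizer $H_{x,\xi}$. Hence the Zariski
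tangent space of $\Lambda$ at $(x,\xi)$ has dimension $2d - \dim H \cdot (x,\xi)$. Now $e(C) = 1$
means that $\Lambda$ is smooth at general points of $\Lambda_C$, that is, that their orbits have
dimension $d$.
\end{proof}

A point of $\Lambda_C$ is regular if it does not lie in the closure of any $\Lambda_{C'}$ with
$C' \neq C$. The regular points form a dense open $H$-stable subset of $\Lambda_C$. A
\emph{microlocal parameter} over $\phi$ is a triple $\nu = (\lambda_\phi,x,\xi)$ with $(x,\xi)$
regular in $\Lambda_{C_\phi}$. Its component groups are
\[
\mc A_\nu = \pi_0 (H_{x,\xi}) \quad \text{and} \quad
S_\nu^\sharp = \pi_0 \big( Z_{\hat G}(\lambda_\phi,x,\xi) \big) .
\]
Choose a complement $N$ to $[\mf h,x]$ in $V$ and a Hermitian norm on $N$. For
$0 < r' \ll r \ll 1$ we put
\begin{equation}\label{eq:BY}
B = \{ x + n : n \in N, |n| \leq r \}, \qquad Y = \{ x + n \in B : \langle \xi,n \rangle = r' \} .
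\end{equation}
The microlocal stalk at $\nu$ of an $H$-equivariant perverse sheaf $\mc P$ on $V$ is
\[
Q_\nu (\mc P) = \mr H^{-\dim C_\phi} (B,Y;\mc P) .
\]
We use the following properties, from \cite[\S II.6.A]{GoMa} and \cite[Chapter 24]{ABV}.
\begin{itemize}
\item The other cohomology groups of $(B,Y;\mc P)$ vanish, so $Q_\nu$ is exact.
\item These spaces form an $H$-equivariant local system on the regular part of $\Lambda_{C_\phi}$.
In particular $\mc A_\nu$ acts on $Q_\nu (\mc P)$.
\item $\dim Q_\nu (\mc P)$ is the multiplicity of $\Lambda_{C_\phi}$ in the characteristic cycle
of $\mc P$.
\end{itemize}
For $\rho \in \Irr (\mc A_\nu)$ and $\pi \in \Irr (G)$ with infinitesimal parameter $\lambda_\phi$,
we define
\[
m_\nu (\pi,\rho) = [Q_\nu (\mc P_\pi) : \rho] .
\]
Sums over $\pi$ always run over these finitely many representations. The microlocal packet of
$\phi$ consists of those with $Q_\nu (\mc P_\pi) \neq 0$. If $C_\phi$ is open, then $\xi = 0$,
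$Q_\nu$ is the ordinary stalk, and we recover the L-packet with its enhancements.

An Arthur parameter is a homomorphism $\psi : \mb W_K \times SL_2 (\C) \times SL_2 (\C) \to {}^L G$
which is algebraic on the last factor and restricts to a bounded L-parameter on the first two. We
define $\mc A_\psi$ and $S_\psi^\sharp$ from its centralizer, as for L-parameters. The L-parameters
\[
\phi_\psi (w,g) = \psi (w,g,d_w) \quad \text{and} \quad \psi^\Delta (w,g) = \psi (w,g,g)
\]
have the same infinitesimal parameter $\lambda$, and Lemma \ref{lem:gamma}.a applies to
$\phi_0 = \psi^\Delta$. The two copies of $SL_2 (\C)$ provide
\begin{equation}\label{eq:pair}
\text{commuting $\mf{sl}_2$-triples } (x_1,h_1,y_1), (x_2,h_2,y_2) \text{ in } \mf s^\Gamma,
\text{ with } h_1 + h_2 = h .
\end{equation}
We allow a triple to be zero. Notice that $x_{\phi_\psi} = x_1$, $x_{\psi^\Delta} = x_1 + x_2$ and
$y_2 \in V^*$. The next lemma is known \cite{ABV,CFMMX}. We include the proof because we will also
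apply it to a subalgebra of $\mf s^\Gamma$.

\begin{lem}\label{lem:Arthur}
\enuma{
\item In the situation \eqref{eq:pair}, the $H$-orbit of $(x_1,y_2)$ is dense in the conormal bundle
of $H \cdot x_1$. Hence $(x_1,y_2)$ is regular and $e(H \cdot x_1) = 1$.
\item The microlocal parameter $(\lambda,x_1,y_2)$ has component groups $\mc A_\psi$ and
$S_\psi^\sharp$.
}
\end{lem}
\begin{proof}
(a) Let $E(a,b)$ be the subspace of $\mf s^\Gamma \cap \ker \ad (x_1)$ on which $(h_1,h_2)$ has
weights $(a,b)$. The centralizer of $x_1$ in $\mf h$ is $\bigoplus_{a \geq 0} E(a,-a)$ and the
conormal space at $x_1$ is $\bigoplus_{a \geq 0} E(a,-a-2)$. Since $-a \leq 0$, $\ad (y_2)$ maps
$E(a,-a)$ onto $E(a,-a-2)$. Thus $H_{x_1} \cdot y_2$ is open in the conormal space.\\
(b) We have $Z_{G^\vee}(\lambda,x_1) = Z_{G^\vee}(\phi_\psi) \ltimes U$, where $U$ is unipotent and
$h_1$ has positive weights on $\mr{Lie}(U)$. As $y_2$ has weight 0 for $h_1$, its stabilizer in this
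group is the semidirect product of its stabilizers in the two factors. The same decomposition for
the second triple shows that the stabilizer of $y_2$ in $Z_{G^\vee}(\phi_\psi)$ is the semidirect
product of $Z_{G^\vee}(\psi)$ and a unipotent group. Unipotent groups do not affect component groups.
\end{proof}

We denote this microlocal parameter again by $\psi$. Lemmas \ref{lem:dense} and \ref{lem:Arthur}
prove Theorem \ref{thm:A}.b.

\section{Local systems on the open orbit}

This section involves no $p$-adic groups. Let $\mf s$ be a complex semisimple Lie algebra, let
$\Gamma \subset \mr{Aut}(\mf s)$ be a relatively compact subgroup and let $(x_0,h,y_0)$ be an
$\mf{sl}_2$-triple in $\mf s^\Gamma$. Let $V,\mf h,V^*$ be the eigenspaces of $\ad (h)$ in
$\mf s^\Gamma$ for the eigenvalues $2,0,-2$. Let $H$ be an algebraic group with Lie algebra $\mf h$,
which acts on $\mf s$ by automorphisms integrating $\ad$, and which stabilizes $V$ and $V^*$.

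By Lemma \ref{lem:gamma}.a, every essentially bounded L-parameter gives such data. In general $H$
still has finitely many orbits in $V$, and $x_0 \in V^\circ$. The definitions of $\Lambda$, $e(C)$,
$\mc A_\nu$ and $Q_\nu$ use only these data, and so do Lemmas \ref{lem:dense} and \ref{lem:Arthur}.a.

\subsection{Characteristic cycles} \
\label{par:CC}

Let $\mf s (m)$ be the $m$-eigenspace of $\ad (h)$ in $\mf s$. After choosing bases we can define a
polynomial on $V$ by
\begin{equation}\label{eq:f}
f(x) = \prod\nolimits_{m > 0} \det \big( \ad (x)^m : \mf s (-m) \to \mf s (m) \big)^m .
\end{equation}

\begin{lem}\label{lem:f}
For $x \in V$ the following are equivalent: $x \in V^\circ$; $f(x) \neq 0$; the equation
$[x,\xi] = h$ has a solution $\xi \in V^*$. In that case $\ad (x)$ is injective on $V^*$ and the
solution is $\xi = \mr d_x \log f$.
\end{lem}
\begin{proof}
By $\mf{sl}_2$-theory $f(x_0) \neq 0$. The polynomial $f$ transforms under $H^\circ$ by a character,
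whose differential is
\[
y \mapsto \sum\nolimits_{m \in \Z} m \tr \big( \ad (y) |_{\mf s (m)} \big) = \langle h,y \rangle .
\]
Hence $f$ has no zeros on $V^\circ = H^\circ \cdot x_0$. If $f(x) \neq 0$ and $\xi = \mr d_x \log f$,
then $\langle \xi,[y,x] \rangle = \langle h,y \rangle$ for all $y \in \mf h$. By \eqref{eq:moment}
that says $[x,\xi] = h$. Finally, if $[x,\xi] = h$ then $(x,h,\xi)$ is an $\mf{sl}_2$-triple in
$\mf s^\Gamma$. Then $\ad (x)$ is injective on $V^*$ and $[\mf h,x] = V$, so $x \in V^\circ$.
\end{proof}

In particular the inclusion $j : V^\circ \to V$ is affine. For an $H$-equivariant local system
$\mc L$ on $V^\circ$, the complex
\[
J(\mc L) := j_! \mc L [d]
\]
is therefore an $H$-equivariant perverse sheaf. We write $\C$ for the trivial local system.

\begin{prop}\label{prop:CC}
Let $\nu = (x,\xi)$ be a regular point of $\Lambda_C$.
\enuma{
\item If $\dim \mf h = d$, then $\dim Q_\nu (J(\C)) = e(C)$.
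\item If $\nu = (x_1,y_2)$ for triples as in \eqref{eq:pair}, then $\dim Q_\nu (J(\C)) = 1$.
}
\end{prop}
\begin{proof}
Let $W \subset V \times V^* \times \C$ be the closure, with its reduced structure, of
\[
\{ (v, s \, \mr d_v \log f, s) : v \in V^\circ, s \in \C^\times \} .
\]
It is irreducible of dimension $d+1$. As $V^\circ = \{ f \neq 0 \}$, Ginzburg's formula
\cite[Theorem 3.2]{Gin} says that the characteristic cycle of $R j_* \C [d]$ is the cycle of the
scheme $W_0 = W \cap \{ s = 0 \}$. Its Verdier dual $J(\C)$ has the same characteristic cycle. Thus
$\dim Q_\nu (J(\C))$ is the multiplicity of $W_0$ along $\Lambda_C$.

We compare $W$ with the scheme
\[
X = \{ (v,\xi',s) \in V \times V^* \times \C : [v,\xi'] = s h \} ,
\]
whose fibre at $s = 0$ is $\Lambda$. By Lemma \ref{lem:f}, $X$ and $W$ have the same points with
$s \neq 0$. So $W$ is a closed subscheme of $X$ and $W_0$ is a closed subscheme of $\Lambda$.\\
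(a) Here $X$ is defined by $d$ equations in a space of dimension $2d+1$, so all its components have
dimension at least $d+1$. None of them can lie in $\Lambda$, which has dimension $d$. Hence $X$ has
the same underlying set as $W$. It follows that $X$ is a complete intersection, and in particular
Cohen--Macaulay.

For $v \in V^\circ$ the injective map $\ad (v) : V^* \to \mf h$ is bijective. The part of $X$ over
$V^\circ$ is therefore isomorphic to $V^\circ \times \C$, and $X$ is generically reduced. A
generically reduced Cohen--Macaulay scheme is reduced. We conclude that $X = W$ and $W_0 = \Lambda$
as schemes.\\
(b) For all $s \in \C$ we have
\[
[x_1 + s x_2, s y_1 + y_2] = s h_1 + s h_2 = s h .
\]
For $s \neq 0$ this gives a point of $W$. Letting $s$ go to 0, we find $(x_1,y_2) \in W_0$. Since
$W_0$ is closed and $H^\circ$-stable, Lemma \ref{lem:Arthur}.a shows that it contains the component
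of $\Lambda_C$ through $(x_1,y_2)$. The multiplicity of $W_0$ along that component is at least 1,
and at most $e(C) = 1$.
\end{proof}

\subsection{The action of the component group} \
\label{par:act}

Let $\nu = (x,\xi)$ be regular. Every connected component of a complex linear algebraic group
contains elements of finite order, so it suffices to compute the traces of such elements. Given
$g \in H_{x,\xi}$ of finite order, we choose $N$ and its norm in \eqref{eq:BY} to be $g$-stable. Let
$\chi_c$ denote the Euler characteristic with compact supports. The next lemma is a simple instance
of the fixed point formulas in \cite[Chapter 25]{ABV}.

\begin{lem}\label{lem:Lef}
Let $\mc L$ be an $H$-equivariant local system on $V^\circ$. If $g$ has no fixed points in
$V^\circ$, then its trace on $Q_\nu (J(\mc L))$ is zero. If $g$ fixes $v \in V^\circ$, then
\[
\tr \big( g, Q_\nu (J(\mc L)) \big) =
(-1)^{\dim N} \chi_c \big( (B^g \setminus Y^g) \cap V^\circ \big) \tr (g,\mc L_v) .
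\]
\end{lem}
\begin{proof}
The only cohomology group of $(B,Y;j_! \mc L)$ that can be nonzero is $Q_\nu (J(\mc L))$, in degree
$\dim N$. Choose a $g$-equivariant triangulation of the compact semialgebraic set $B$, such that $Y$
and $B \setminus V^\circ$ are subcomplexes. After subdividing, $g$ fixes every $g$-stable simplex
pointwise. The cohomology is computed by a finite cellular complex, with one stalk of $\mc L$ for
each open simplex in $(B \setminus Y) \cap V^\circ$. By the Hopf trace formula
\[
(-1)^{\dim N} \tr \big( g, Q_\nu (J(\mc L)) \big) =
\sum\nolimits_\sigma (-1)^{\dim \sigma} \tr (g,\mc L_\sigma) ,
\]
where $\sigma$ runs over the open simplices in $(B^g \setminus Y^g) \cap V^\circ$. The set
$V^g \cap V^\circ$ is Zariski-open in a vector space, so it is connected or empty. Hence the trace
of $g$ on the stalks of $\mc L$ is constant on it.
\end{proof}

Put $\mc A_0 = \pi_0 (H_{x_0})$. For a representation $\tau$ of $\mc A_0$, let $\mc L_\tau$ be the
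equivariant local system on $V^\circ$ with stalk $\tau$ at $x_0$. The regular representation gives
\[
\mc R = \bigoplus\nolimits_{\tau \in \Irr (\mc A_0)} \mc L_\tau^{\oplus \dim \tau} .
\]

\begin{thm}\label{thm:reg}
Suppose that $\dim \mf h = d$, and let $\nu = (x,\xi)$ be a regular point of $\Lambda_C$. Then
$H_{x,\xi}^\circ$ is unipotent, and for all $\rho \in \Irr (\mc A_\nu)$:
\[
[Q_\nu (J(\mc R)) : \rho] = e(C) \dim (\rho) \, |\mc A_0| \, |\mc A_\nu|^{-1} .
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:Lef} for $g = 1$ and Proposition \ref{prop:CC}.a,
\begin{equation}\label{eq:dim}
\dim Q_\nu (J(\mc R)) = |\mc A_0| \dim Q_\nu (J(\C)) = |\mc A_0| \, e(C) > 0 .
\end{equation}
As $\dim H = d$, the stabilizer $H_v$ of any $v \in V^\circ$ is finite, and $\mc R_v$ is its regular
representation. Lemma \ref{lem:Lef} shows that every $g \in H_{x,\xi} \setminus \{1\}$ of finite
order has trace zero on $Q_\nu (J(\mc R))$.

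The group $H_{x,\xi}^\circ$ acts trivially on this space, which is nonzero by \eqref{eq:dim}. So it
contains no nontrivial elements of finite order. Then it contains no nontrivial torus, which means
that it is unipotent. Further, the character of $\mc A_\nu$ on $Q_\nu (J(\mc R))$ vanishes outside
the unit element. Together with \eqref{eq:dim}, that determines the multiplicities.
\end{proof}

\begin{thm}\label{thm:res}
Consider triples as in \eqref{eq:pair}, with $x_0 = x_1 + x_2$, and put $\nu = (x_1,y_2)$. Let
$g \in H$ have finite order, and suppose that its action on $\mf s$ commutes with $\Gamma$ and fixes
both triples. Then, for every representation $\tau$ of $\mc A_0$:
\[
\tr \big( g, Q_\nu (J(\mc L_\tau)) \big) = (-1)^{\dim N - \dim N^g} \tr \tau (g) .
\]
\end{thm}
\begin{proof}
The group generated by $\Gamma$ and the action of $g$ is relatively compact. With the same triples
and the group $Z_H (g)^\circ$, it gives another instance of the setting of this section, in which
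$V,\mf h,V^*$ are replaced by their $g$-invariants. The polynomial \eqref{eq:f} does not involve
$\Gamma$, so by Lemma \ref{lem:f} the open orbit in $V^g$ is $V^g \cap V^\circ$.

By Lemma \ref{lem:Arthur}.a, $(x_1,y_2)$ is also regular for $V^g$. Taking $g$-invariants in
$V = [\mf h,x_1] \oplus N$ gives $V^g = [\mf h^g,x_1] \oplus N^g$. Hence, for $r' \ll r \ll 1$, the
pair $(B^g,Y^g)$ computes the microlocal stalks on $V^g$ at $(x_1,y_2)$. We apply Proposition
\ref{prop:CC}.b, and Lemma \ref{lem:Lef} for the unit element, to $V^g$. That yields
\[
\chi_c \big( (B^g \setminus Y^g) \cap V^\circ \big) = (-1)^{\dim N^g} .
\]
Now use Lemma \ref{lem:Lef} for $V$ and $g$, with $v = x_0$.
\end{proof}

\section{Computation of formal degrees}
\label{sec:comp}

In this section $\lambda$ is an unramified infinitesimal parameter, and $\phi_0$ denotes the
L-parameter that corresponds to $V^\circ$.

\subsection{Irreducible representations} \
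\label{par:irr}

We start by inverting the multiplicity formula, as in \cite[\S 8]{Vog}.

\begin{lem}\label{lem:temp}
Suppose that $\phi_0$ is essentially bounded. For every $\pi \in \Irr (G)$ with infinitesimal
parameter $\lambda$:
\[
\pi^\temp = (-1)^{c(\pi)} \sum\nolimits_{\tau \in \Irr (\mc A_{\phi_0})}
[J(\mc L_\tau) : \mc P_\pi] \, \pi (\phi_0,\tau) .
\]
The multiplicity $[J(\mc L_\tau) : \mc P_\pi]$ is zero unless $\tau$ is $G$-relevant.
\end{lem}
\begin{proof}
The group $Z_\Sc$ acts trivially on $V$. If it acts on an equivariant perverse sheaf by a character,
then it acts by that character on all its stalks and subquotients. This proves the last claim, and
it shows that only $G$-relevant local systems occur below.

Let $a,b$ run over the classes of $G$-relevant enhanced L-parameters with infinitesimal parameter
$\lambda$. The matrix $u_{ab} = [\pi (a)_\st : \pi (b)]$ is unitriangular, by Theorem
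\ref{thm:known}.b. Let $(u'_{ba})$ be its inverse, and let $\mc E_a$ be the extension by zero of the
local system attached to $a$.

By Lemma \ref{lem:gamma}.a, $V$ is a homogeneous piece of a $\Z$-graded reductive Lie algebra.
For such spaces Lusztig \cite{Lus3} proved that the complexes $\IC (b)$ have no cohomology sheaves in
odd degrees. Hence Theorem \ref{thm:known}.b says that $\IC (b) = \sum_a u_{ab} \, \mc E_a$ in the
Grothendieck group of equivariant constructible complexes. It follows that
\[
\pi (b) = \sum\nolimits_a u'_{ba} \, \pi (a)_\st \qquad \text{and} \qquad
\mc E_a = \sum\nolimits_b u'_{ba} \, \IC (b) .
\]
By Theorem \ref{thm:known}.a and Lemma \ref{lem:gamma}.a, the terms of the first sum that belong to
$\pi (b)^\temp$ are precisely those with $a = (\phi_0,\tau)$. For these $J(\mc L_\tau) = \mc E_a [d]$.
Taking the shifts into account, the second sum gives
$u'_{ba} = (-1)^{c(\pi (b))} [J(\mc L_\tau) : \mc P_{\pi (b)}]$.
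\end{proof}

\begin{thm}\label{thm:irr}
Let $\pi$ be an irreducible unipotent $G$-representation with infinitesimal parameter $\lambda$.
If $\lambda$ is not discrete, then $\fdeg (\pi) = 0 = \gamma_\lambda$. If $\lambda$ is discrete, then
\[
\fdeg (\pi) = (-1)^{c(\pi)} \, [J(\mc R) : \mc P_\pi] \, |S_{\phi_0}^\sharp|^{-1} \, \gamma_\lambda .
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:known}.b, $\pi$ is an integral combination of standard representations with
infinitesimal parameter $\lambda$. If $\lambda$ is not discrete, none of these is essentially
square-integrable, and we apply Lemmas \ref{lem:fdeg} and \ref{lem:gamma}.b.

Suppose that $\lambda$ is discrete. By Lemma \ref{lem:fdeg} we have
$\fdeg (\pi) = \fdeg (\pi^\temp)$, and by Theorem \ref{thm:known}.c the formal degree of
$\pi (\phi_0,\tau)$ is $\dim (\tau) |S_{\phi_0}^\sharp|^{-1} \gamma_\lambda$. Insert this in Lemma
\ref{lem:temp}.
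\end{proof}

\subsection{Microlocal packets} \

Theorem \ref{thm:irr} contains the claim about signs in Theorem \ref{thm:A}.a. The next result
completes the proof of that part.

\begin{thm}\label{thm:main}
Let $\nu = (\lambda,x,\xi)$ be a microlocal parameter over an unramified L-parameter $\phi$, and let
$\rho \in \Irr (\mc A_\nu)$ be $G$-relevant. Then
\[
\sum\nolimits_\pi m_\nu (\pi,\rho) \, |\fdeg (\pi)| =
e(\phi) \dim (\rho) \, |S_\nu^\sharp|^{-1} \, \gamma_\lambda .
\]
\end{thm}
\begin{proof}
If $\lambda$ is not discrete, both sides vanish by Theorem \ref{thm:irr}. Assume that it is discrete,
so that $\dim \mf h = d$. Since $Z_\Sc$ acts on $\rho$ by $\zeta$, the only simple equivariant
perverse sheaves whose microlocal stalk can contain $\rho$ are the $\mc P_\pi$. By the exactness of
$Q_\nu$,
\[
\sum\nolimits_\pi m_\nu (\pi,\rho) \, [J(\mc R) : \mc P_\pi] = [Q_\nu (J(\mc R)) : \rho] .
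\]
With Theorems \ref{thm:irr} and \ref{thm:reg} we obtain
\begin{equation}\label{eq:almost}
\sum\nolimits_\pi m_\nu (\pi,\rho) \, |\fdeg (\pi)| = e(\phi) \dim (\rho) \,
\frac{|\mc A_{\phi_0}|}{|\mc A_\nu| \, |S_{\phi_0}^\sharp|} \, \gamma_\lambda .
\end{equation}
It remains to compare the two kinds of component groups. As
$G^\vee = \hat G \, (Z(G^\vee)^{\mb W_K})^\circ$, the groups $H_{x,\xi}$ and
$Z_{\hat G}(\lambda,x,\xi)$ have the same image in $G^\vee_\ad$. The kernels are the finite groups
$Z_\Sc$ and $Z^\sharp$. By Theorem \ref{thm:reg} both identity components are unipotent, so they
meet these kernels trivially. Therefore
\begin{equation}\label{eq:orders}
|\mc A_\nu| \, / \, |Z_\Sc| = |S_\nu^\sharp| \, / \, |Z^\sharp| .
\end{equation}
This also holds for the microlocal parameter $(\lambda,x_{\phi_0},0)$, whose component groups are
$\mc A_{\phi_0}$ and $S_{\phi_0}^\sharp$. Hence the fraction in \eqref{eq:almost} equals
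$|S_\nu^\sharp|^{-1}$.
\end{proof}

\begin{cor}\label{cor:total}
In the setting of Theorem \ref{thm:main}, suppose that $\gamma_\lambda \neq 0$.
\enuma{
\item Every $G$-relevant $\rho \in \Irr (\mc A_\nu)$ occurs in $Q_\nu (\mc P_\pi)$ for some
$\pi \in \Irr (G)$ with $\fdeg (\pi) \neq 0$.
\item The virtual representation $\eta_\phi = \sum_\pi (-1)^{c(\pi)} \dim Q_\nu (\mc P_\pi) \, \pi$
has formal degree $e(\phi) \, \gamma_\lambda / |Z^\sharp|$.
}
\end{cor}
\begin{proof}
For (a), the right hand side in Theorem \ref{thm:main} is positive. For (b), multiply that formula
by $\dim (\rho)$ and sum over the $G$-relevant $\rho$. Since $Z_\Sc$ embeds in the centre of
$\mc A_\nu$, the sum of the numbers $\dim (\rho)^2$ is \eqref{eq:orders}.
\end{proof}

Up to sign, $\eta_\phi$ is the virtual character that Vogan \cite{Vog} attaches to $\phi$. In
characteristic zero, Corollary \ref{cor:total}.b and \eqref{eq:c0} give the constant term of its
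local character expansion.

\subsection{Arthur parameters} \

\begin{proof}[Proof of Theorem \ref{thm:B}]
Here $\phi_0 = \psi^\Delta$ is bounded. By Proposition \ref{prop:CC}.b, $\mc A_\psi$ acts on
$Q_\psi (J(\C))$ by a character, which we call $\epsilon_\psi$. By Lemma \ref{lem:Arthur}.b, every
element of $\mc A_\psi$ has a representative $g$ as in Theorem \ref{thm:res}. For trivial $\tau$ that
theorem gives the explicit formula
\[
\epsilon_\psi (g) = (-1)^{\dim N - \dim N^g}, \qquad N \cong V / [\mf h,x_1] .
\]
For general $\tau$ it then says that
\[
Q_\psi (J(\mc L_\tau)) \cong \epsilon_\psi \otimes \tau |_{\mc A_\psi} ,
\]
where we pull back along the natural map $\mc A_\psi \to \mc A_{\psi^\Delta}$. By Lemma
\ref{lem:temp} and the exactness of $Q_\psi$, the coefficient of $\pi (\psi^\Delta,\tau)$ on the left
hand side of Theorem \ref{thm:B} is
\[
\sum\nolimits_\pi m_\psi (\pi,\rho) \, [J(\mc L_\tau) : \mc P_\pi] =
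[Q_\psi (J(\mc L_\tau)) : \rho] = [\tau |_{\mc A_\psi} : \rho \otimes \epsilon_\psi] .
\]
As $\epsilon_\psi$ is trivial on $Z_\Sc$, this number vanishes when $\tau$ is not $G$-relevant.
\end{proof}

\section{Extension to Plancherel densities and ramified parameters}

\subsection{Parabolic induction} \

Let $P = MU$ be a parabolic subgroup of $G$, with opposite $\bar P$. For any $\pi \in \Irr (M)$, the
composition of the standard intertwining operators from $I_P^G (\pi \otimes \chi)$ to
$I_{\bar P}^G (\pi \otimes \chi)$ and back is a scalar, which depends rationally on the unramified
character $\chi$ \cite[\S IV.3]{Wal}. Harish-Chandra's function $\mu^G (\pi \otimes \chi)$ is the
inverse of that scalar, times a positive constant which does not depend on $\pi$. By the Plancherel
formula \cite{Wal} we can choose this constant so that the density in Theorem \ref{thm:known}.d is
$\fdeg (\delta) \mu^G (\delta)$. We use the same expression to define the Plancherel density of an
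arbitrary induced family:
\[
\mr{Pl}^G (\pi \otimes \chi) := \fdeg (\pi) \, \mu^G (\pi \otimes \chi) .
\]

The function $\chi \mapsto \mu^G (\pi \otimes \chi)$ depends only on the cuspidal support
$(L,\sigma)$ of $\pi$. Indeed, embed $\pi$ in a representation parabolically induced from $\sigma$.
By the functoriality and the product formula for intertwining operators
\cite[\S IV.1 and \S IV.3]{Wal}, the above scalar is the product of the rank one scalars for
$\sigma \otimes \chi$, over the reduced roots of $A_L$ in $U$. That product does not change if we
conjugate $(L,\sigma)$ by an element of $M$.

\begin{thm}\label{thm:Pl}
Let $\phi$ be an unramified L-parameter for $M$, such that the members of its microlocal packet have
unitary central characters. Let $\nu$ be a microlocal parameter over $\phi$ and let
$\rho \in \Irr (\mc A_\nu)$ be $M$-relevant. For almost all $\chi \in X_{\mr{unr}}(M)$:
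\[
\sum\nolimits_\pi m_\nu (\pi,\rho) \, |\mr{Pl}^G (\pi \otimes \chi)| = c_M \, e(\phi) \,
\frac{\dim (\rho)}{|S_\nu^\sharp|} \, |\gamma (0,\Ad_{G^\vee,M^\vee} \circ \chi \phi,\psi_K)| .
\]
Here $e(\phi)$, $m_\nu$ and $S_\nu^\sharp$ are computed for $M$.
\end{thm}
\begin{proof}
Write $\lambda = \lambda_\phi$ and let $r_M$ be the representation of ${}^L M$ on
$\mr{Lie}(G^\vee) / \mr{Lie}(M^\vee)$. The torus $(Z(M^\vee)^{\mb W_K})^\circ$ has no nonzero
invariants in $r_M$, so $\gamma (0,r_M \circ \chi \lambda,\psi_K)$ is finite for almost all $\chi$.
For such $\chi$, and every $\phi'$ with infinitesimal parameter $\lambda$:
\begin{equation}\label{eq:factor}
|\gamma (0,\Ad_{G^\vee,M^\vee} \circ \chi \phi',\psi_K)| =
\gamma_\lambda \, |\gamma (0,r_M \circ \chi \lambda,\psi_K)| .
\end{equation}
If $\lambda$ is not discrete for $M$, both sides of the theorem vanish by Theorem \ref{thm:irr}.

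Suppose that $\lambda$ is discrete, and consider a member $\pi$ of the packet with
$\fdeg (\pi) \neq 0$. Some $\delta = \pi (\phi_0,\tau)$ occurs in $\pi^\temp$. It has the same
cuspidal support as $\pi$, hence a unitary central character, so it is square-integrable modulo
centre. We divide part (d) of Theorem \ref{thm:known} by part (c), both for $\delta \otimes \chi$.
With \eqref{eq:factor} that gives
\[
\mu^G (\pi \otimes \chi) = \mu^G (\delta \otimes \chi) =
c_M \, |\gamma (0,r_M \circ \chi \lambda,\psi_K)| .
\]
The right hand side does not depend on $\pi$. Multiply Theorem \ref{thm:main} for $M$ by it, and
apply \eqref{eq:factor} once more.
\end{proof}

\subsection{Ramified parameters} \
\label{par:ram}

We used the assumption that $\lambda$ is unramified only to invoke Theorem \ref{thm:known}. Thus
Section \ref{sec:comp} also proves the following.

\begin{thm}\label{thm:ram}
Let $\lambda$ be any infinitesimal parameter. Suppose that $(\phi,\tau) \mapsto \pi (\phi,\tau)$ is
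an injection from the classes of $G$-relevant enhanced L-parameters with infinitesimal parameter
$\lambda$ to $\Irr (G)$, which satisfies parts (a) and (b) of Theorem \ref{thm:known}. Then Theorem
\ref{thm:B} holds for the Arthur parameters with infinitesimal parameter $\lambda$. Moreover the
formula of Theorem \ref{thm:main} holds for all $\nu = (\lambda,x,\xi)$ and all $G$-relevant $\rho$
if and only if \eqref{eq:HII} holds for the essentially square-integrable $\pi (\phi,\tau)$.
\end{thm}

For instance, let $K$ have characteristic zero and let $\mc G$ be an inner form of $GL_n$, or a
quasi-split symplectic, odd special orthogonal or unitary group. Then the hypotheses hold for all
$\lambda$ by \cite[Theorem E]{Sol3} and the correspondences used there, while \eqref{eq:HII} is
proved in \cite{HII,ILM,BP1,BP2}. For the classical groups these references rely on the endoscopic
classification. For general groups and ramified $\lambda$, Theorem \ref{thm:ram} remains conditional.

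\appendix
\section{A conormal bundle of multiplicity two}

We prove Theorem \ref{thm:A}.c. Let $\mc G$ be split of type $F_4$. Let $\phi_0$ be the L-parameter
which is trivial on $\mb W_K$ and whose restriction to $SL_2 (\C)$ corresponds to the distinguished
nilpotent orbit $F_4 (a_3)$. It is discrete, so $\gamma_\lambda \neq 0$ for
$\lambda = \lambda_{\phi_0}$.

From the weighted Dynkin diagram $0200$ one reads off that $\mf h \cong \mf{gl}_2 \oplus \mf{sl}_3$
and $V \cong \C^2 \otimes \mr{Sym}^2 (\C^3)$, both of dimension 12. We regard $V$ as the space of
pairs $(X_1,X_2)$ of symmetric $3 \times 3$ matrices. The image of $\mf h$ in $\mf{gl}(V)$ equals
that of $\mf{gl}_2 \oplus \mf{gl}_3$, where $A \in \mf{gl}_3$ acts by $X_i \mapsto A X_i + X_i A^t$.
We identify $V^*$ with the pairs of symmetric matrices $(R_1,R_2)$, via
$\tr (X_1 R_1) + \tr (X_2 R_2)$. By \eqref{eq:moment}, the scheme $\Lambda$ is defined by
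\begin{equation}\label{eq:F4}
X_1 R_1 + X_2 R_2 = 0 \qquad \text{and} \qquad \tr (X_i R_k) = 0 \text{ for } i,k \in \{1,2\} .
\end{equation}

\begin{prop}
The orbit $C$ of $x = (I_3,0)$ satisfies $e(C) = 2$.
\end{prop}
\begin{proof}
The tangent space of $C$ at $x$ consists of the pairs with $X_2 \in \C I_3$. Hence
$\Sigma = \{ (I_3,X) : \tr X = 0 \}$ is a transversal slice, and the action map
$H \times \Sigma \to V$ is smooth near $H \times \{x\}$. The pullback of $\Lambda$ along this map is
$H \times \Lambda_\Sigma$, where $\Lambda_\Sigma = \Lambda \cap (\Sigma \times V^*)$. Thus $e(C)$ is
the multiplicity of $\Lambda_\Sigma$ along its component $X = 0$.

Write $R = R_2$. On $\Sigma$ the first equation in \eqref{eq:F4} says $R_1 = -XR$. After eliminating
the symmetric matrix $R_1$, we see that $\Lambda_\Sigma$ is the scheme of pairs $(X,R)$ of traceless
symmetric matrices with
\[
XR = RX, \qquad \tr (XR) = 0, \qquad \tr (X^2 R) = 0 .
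\]
The required multiplicity is the length at $X = 0$ of the fibre over the geometric generic $R$. This
$R$ has distinct nonzero eigenvalues $r_1,r_2,r_3$, with sum zero. The linear equation $XR = RX$ says
that $X$ is a polynomial in $R$. In terms of the corresponding eigenvalues $t_i$ of $X$, the
remaining equations are
\[
\textstyle \sum_i t_i = 0, \qquad \sum_i r_i t_i = 0, \qquad \sum_i r_i t_i^2 = 0 .
\]
The first two define the line $t = u \, (r_2 - r_3, r_3 - r_1, r_1 - r_2)$, with coordinate $u$. On
that line the third becomes $-9 r_1 r_2 r_3 \, u^2 = 0$, which defines a scheme of length 2.
\end{proof}

Let $\phi$ be the L-parameter with $C_\phi = C$. By Theorem \ref{thm:main}, for every $\nu$ over
$\phi$ and every $\rho \in \Irr (\mc A_\nu)$, the sum $\sum_\pi m_\nu (\pi,\rho) |\fdeg (\pi)|$ is
exactly twice the nonzero number $\dim (\rho) |S_\nu^\sharp|^{-1} \gamma_\lambda$. So the factor
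$e(\phi)$ cannot be left out of Theorem \ref{thm:A}.a.

\end{document}
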